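# SHARP CONDITIONS FOR THE CLASSIFICATION OF SOLUTIONS OF ERGODIC TYPE BELLMAN EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaise and Sheu classified the solutions of the ergodic type Bellman equation with diffusion matrix $a$ and quadratic coefficient $\hat a$, assuming a Lyapunov condition and uniform upper and lower bounds on both matrices. We determine exactly when their classification is valid. In dimension at least two, and for $\hat a\ge0$, it holds for all drifts and potentials satisfying the Lyapunov condition if and only if $ca\le\hat a\le\bar ca$ near infinity. For positive-definite $\hat a$, existence of solutions and uniqueness at the critical value need neither inequality. The lower bound is equivalent to transience above the critical value, and the upper bound is equivalent to ergodicity at it. We also find the exact conditions in dimension one, which are different. The positive results extend to convex Hamiltonians, and the classification fails for every growth exponent other than two.

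## 1. Introduction.

The subject of this paper is the equation

$$
\tfrac12a^{ij}D_{ij}W+\tfrac12\hat a^{ij}D_iWD_jW+b\cdot\nabla W+V=\Lambda\qquad\text{in }\mathbb R^N \tag{1.1}
$$

for a function $W$ and a constant $\Lambda$. Repeated indices are summed. The coefficients are smooth, $a(x)$ is positive-definite and $\hat a(x)$ is nonnegative-definite. Writing the first term in divergence form only changes $b$.

Equation (1.1) arises in risk-sensitive control. It is also the dynamic programming equation of an ergodic problem in which a drift $u$ can be added at the cost $\frac12\hat a^{-1}u\cdot u$. Each solution suggests the feedback $u=\hat a\nabla W$, and hence the diffusion

$$
dX_t=(b+\hat a\nabla W)(X_t)\,dt+a(X_t)^{1/2}dB_t. \tag{1.2}
$$

Let $F[W]$ be the left-hand side of (1.1), and let $\mathcal A$ be the set of $\Lambda$ for which a classical solution exists. Kaise and Sheu [11] assumed that $a$ and $\hat a$ are bounded and uniformly positive-definite, and that

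$$
F[W_0](x)\to-\infty\quad\text{as }|x|\to\infty,\qquad\text{for some smooth }W_0. \tag{1.3}
$$

With no further restriction on $b$ and $V$, they proved the following.

- **(P1)** $\mathcal A=[\Lambda^*,\infty)$ for a finite $\Lambda^*$.
- **(P2)** The solution for $\Lambda^*$ is unique up to an additive constant.
- **(P3)** For every solution with $\Lambda>\Lambda^*$, the diffusion (1.2) is transient.
- **(P4)** For $\Lambda=\Lambda^*$, it is ergodic.

Ichihara [7] later obtained criteria of this kind by a Lyapunov method based on convexity. Ichihara and Sheu [10] worked with Hamiltonians whose Hessian in the gradient variable lies between two positive constants. Robertson and Xing [15] allowed more general domains and locally elliptic coefficients, keeping the comparison

$$
c\,a(x)\le\hat a(x)\le\bar c\,a(x),\qquad c,\bar c>0. \tag{1.4}
$$

For $\hat a=a$, where $e^W$ solves a linear equation (cf. [14]), Arapostathis, Biswas and Saha [2] characterized recurrence and exponential ergodicity by strict monotonicity of $\Lambda^*$ in $V$. Decaying potentials and Hamiltonians of power type are studied in [1, 3, 4, 8, 9], under restrictions on the drift or the potential. To our knowledge, it was not known whether either half of (1.4), or quadratic growth, is needed for (P1)–(P4).

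Our main result, Theorem 4.2, answers this for (1.1). *If $N\ge2$, then (P1)–(P4) hold for all $b,V$ satisfying (1.3) if and only if (1.4) holds outside a compact set.* Thus we construct a counterexample for every pair $(a,\hat a)$ that violates (1.4) at infinity, however slowly and on however thin a set it does so.

In Section 2 we prove (P1) and (P2) for convex Hamiltonians, under local assumptions and a condition weaker than (1.3).

In Section 3 we derive (P3) from a form of the lower bound in (1.4) alone, and (P4) from a form of the upper bound alone.

In Section 4 we prove the converses. We also show that the nonlinearity $|\nabla W|^m$ gives (P3) for all drifts exactly when $m\ge2$, and (P4) exactly when $m\le2$.

In Section 5 we obtain the necessary and sufficient conditions for $N=1$ and $\hat a>0$.

In Section 6 we assume (1.4) near infinity and replace (1.3) by a condition which is necessary and sufficient for a given pair $(b,V)$.

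Several tools in Sections 2 and 3 come from earlier work. Bernstein's estimate and the exponential transformation are used in [11], and convexity and Lyapunov arguments in [7]. Barles and Meireles [3] locate the extrema of approximate solutions in a similar way, and apply the exponential transformation to superquadratic equations. Property (P1) is known in many settings (cf. [3, 9]); we prove it because the same construction gives (P2). We do not treat indefinite $\hat a$.

## 2. Existence and uniqueness.

In this section and the next we study the more general equation

$$
F[W]\equiv\tfrac12a^{ij}D_{ij}W+H(x,\nabla W)=\Lambda,\qquad W\in C^2(\mathbb R^N). \tag{2.1}
$$

We assume the following.

**(B1)** $a$ is smooth and positive-definite at each point. $H$ is convex in $p$ and has locally Hölder continuous first derivatives.

**(B2)** There are $m>1$ and $R_0\ge0$, with $R_0=0$ if $m>2$, such that for every $R$ and some $K_R>0$,

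$$
|H|+|D_xH|+(1+|p|)|D_pH|\le K_R(1+|p|)^m,\qquad |x|\le R, \tag{2.2}
$$

$$
H(x,p)\ge K_R^{-1}|p|^m-K_R,\qquad R_0\le|x|\le R. \tag{2.3}
$$

For (1.1), these conditions only ask that $\hat a$ be positive-definite outside a compact set. Put $|p|_a^2=a(x)p\cdot p$ and

$$
L^W=\tfrac12a^{ij}D_{ij}+D_pH(x,\nabla W)\cdot\nabla,
$$

$$
\mathcal E(x,q,p)=H(x,q+p)-H(x,q)-D_pH(x,q)\cdot p\ \ge0.
$$

Then

$$
F[W+u]=F[W]+L^Wu+\mathcal E(x,\nabla W,\nabla u). \tag{2.4}
$$

We define $\Lambda^*=\inf_{w\in C^2}\sup_xF[w](x)$ and introduce a gap condition.

**(G)** There is $W_0\in C^2(\mathbb R^N)$ with $\limsup_{|x|\to\infty}F[W_0]<\Lambda^*$.

The next lemma gives $\Lambda^*>-\infty$, so (1.3) implies (G). Also, (G) implies $\Lambda^*<\infty$.

**Lemma 2.1.** (i) *If $F[W]\le\Lambda$ in a ball on which (2.3) holds, then $\Lambda\ge-C$.*

(ii) *Let $O$ be an open set which contains $B_{R_0+4}$ or is disjoint from $B_{R_0}$. If $\alpha\ge0$, $F[W]=\alpha W+\Lambda$ and $|\alpha W+\Lambda|\le M$ in $O$, then $|\nabla W|\le C$ on each compact subset of $O$.*

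*The constants depend only on the sets, on $M$, and on the local bounds for $a$ and $H$.*

**Proof.** For (i), multiply by $\eta^k$, where $\eta$ is a cut-off function and $k\ge m/(m-1)$, and integrate by parts. By Young's inequality, the resulting term $C\int\eta^{k-1}|\nabla W|$ is controlled by the term $K_R^{-1}\int\eta^k|\nabla W|^m$ from (2.3), up to a constant.

For (ii), Schauder theory gives $W\in C^3$. First consider a ball on which (2.3) holds, and set $G=\frac12|\nabla W|^2$. The equation gives $|D^2W|\ge c|\nabla W|^m-C$. Differentiating the equation, we get

$$
L^WG\ge c|D^2W|^2-C(1+|\nabla W|)^{m+1}\ge cG^m-C.
$$

Take $k\ge2+2/(m-1)$. At a positive maximum of $\eta^kG$ we have $\nabla G=-kG\nabla\eta/\eta$, and so

$$
cG^m\le C+C\eta^{-2}G+C\eta^{-1}G(1+G)^{(m-1)/2}.
$$

Hence $G^{m-1}\le C\eta^{-2}$ there, which bounds $\eta^kG$. This settles the case $m>2$.

It remains to treat $B_r$, $r=R_0+2$, when $m\le2$. We already have a gradient bound for $r-1\le|x|\le r+1$. By (2.4), $L^0W\le C$. Let $v=W-\min_{\bar B_{r+1}}W$. The maximum principle gives $\min_{\partial B_{r+1}}v\le C$, hence $\min_{\bar B_r}v\le C$. The weak Harnack inequality [5, Theorem 9.22] gives $\int_{B_r}v^\epsilon\le C$ for some $\epsilon>0$. With the gradient bound, this gives $v\le C$ on $\partial B_r$.

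For a large fixed $\kappa$ and any $l$, the function $\phi=e^{\kappa(v-l)}-1$ satisfies $a^{ij}D_{ij}\phi\ge-C(1+\phi)$. For large $l$, Aleksandrov's estimate [5, Theorem 9.1] yields

$$
\sup_{B_r}\phi^+\le C\,|\{v>l\}\cap B_r|^{1/N}\Big(1+\sup_{B_r}\phi^+\Big).
$$

The measure is at most $Cl^{-\epsilon}$, so $v\le C$ in $B_r$. Finally, bounded functions satisfying $|a^{ij}D_{ij}v|\le C(1+|\nabla v|^2)$ obey an interior gradient estimate [13, Chapter 4, Sections 1 and 3]. □

By elliptic regularity, solutions on expanding balls with bounded $\Lambda$ and $W(0)=0$ are therefore precompact in $C^2_{\rm loc}$. We now construct such solutions.

**Lemma 2.2.** *For integers $n\ge R_0+4$ and $k\in\mathbb R$, there are $W_{n,k}\in C^2(B_{n+1})$ and constants $\Lambda_n(k)$ with the following properties.*

(a) *$F[W_{n,k}]=\Lambda_n(k)$ in $B_n$, and $\Lambda_n(k)\ge-C_0$ with $C_0$ independent of $n,k$.*

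(b) *$\Lambda_n(k)$ is continuous in $k$ and tends to $\infty$ as $k\to-\infty$.*

(c) *Given $n$ and $w\in C^2(\mathbb R^N)$, for all large $k$ the function $w-W_{n,k}$ attains its minimum over $B_{n+1}$ at a point $z$ with $\Lambda_n(k)\le F[w](z)$.*

**Proof.** Regard $B_{n+3}$ as a subset of the torus $\mathbb R^N/(2n+6)\mathbb Z^N$. Take smooth $\eta,\chi$ with values in $[0,1]$ such that $\eta=1$ on $B_{n+1}$, $\eta=0$ off $B_{n+2}$, $\chi=0$ on $B_n$ and $\chi=1$ off $B_{n+1}$. Put

$$
F^\circ[W]=\tfrac12\Delta W+(1+|\nabla W|^2)^{m/2},\qquad \tilde F=\eta F+(1-\eta)F^\circ .
$$

For $\alpha>0$ and $0\le t\le1$, consider on the torus

$$
t(\tilde F[W]-k\chi)+(1-t)F^\circ[W]=\alpha W.
$$

The maximum principle bounds $\alpha W$, and Lemma 2.1 bounds $\nabla W$, uniformly in $t$ and $\alpha$. For $t=0$ the solution is $1/\alpha$. The linearization is invertible from $W^{2,q}$ to $L^q$ for $q>N$, so the method of continuity gives a solution for $t=1$. Subtracting $W(0)$ and letting $\alpha\to0$ along a subsequence, we obtain

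$$
\tilde F[W_{n,k}]-k\chi=\Lambda_n(k).
$$

Lemma 2.1(i) gives (a). Applied in a ball where $\chi=1$, it also bounds $\Lambda_n(k)+k$ from below.

For any $C^2$ function $\tilde w$ on the torus, at a minimum point of $\tilde w-W_{n,k}$ we have $\Lambda_n(k)\le\tilde F[\tilde w]-k\chi$. The choice $\tilde w=W_{n,k'}$ shows that $\Lambda_n$ is Lipschitz, which proves (b). For $\tilde w=\eta w$ and large $k$, (a) forces the minimum point into $B_{n+1}$, which proves (c). □

**Theorem 2.3.** *Assume (B1), (B2) and $\Lambda^*<\infty$. Then $\mathcal A=[\Lambda^*,\infty)$.*

**Proof.** By definition, $\mathcal A\subset[\Lambda^*,\infty)$. If $\Lambda>\Lambda^*$, take $w$ with $\sup F[w]<\Lambda$. By (b) and (c), for each $n$ some $k$ satisfies $\Lambda_n(k)=\Lambda$. Compactness gives $\Lambda\in\mathcal A$. It also shows that $\mathcal A$ is closed. □

Call $(w,K)$ *admissible* if $w\in C^2(\mathbb R^N)$, $K$ is compact and nonempty, and $\sup_{\mathbb R^N\setminus K}F[w]<\Lambda^*$.

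**Theorem 2.4.** *Assume (B1), (B2) and (G), and let $F[W^*]=\Lambda^*$.*

(i) *If $F[W]\le\Lambda^*$ in $\mathbb R^N$, then $W-W^*$ is constant.*

(ii) *If $(w,K)$ is admissible, then $w-W^*$ attains its infimum over $\mathbb R^N$ on $K$.*

**Proof.** We first show that, for any countable family of admissible pairs, some solution $\tilde W$ for $\Lambda^*$ has property (ii) for that family. List the functions of the family, together with a minimizing sequence for $\Lambda^*$, as $w_1,w_2,\dots$. Choose $k_n$ so that Lemma 2.2(c) holds for $w_1,\dots,w_n$. Then $\limsup\Lambda_n(k_n)\le\Lambda^*$.

Along a subsequence, the normalized $W_{n,k_n}$ converge to a solution $\tilde W$, whose constant must be $\Lambda^*$. For a pair $(w,K)$ of the family, the point $z$ in (c) therefore lies in $K$ for large $n$. Passing to the limit gives $w-\tilde W\ge\min_K(w-\tilde W)$ everywhere.

Now choose $K_0$ so that $(W_0,K_0)$ is admissible. Apply the above to the family consisting of $(w,K)$ and the pairs

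$$
\big((1-1/j)W+W_0/j,\ K_0\big),\qquad \big((1-1/j)W^*+W_0/j,\ K_0\big),\qquad j\ge1,
$$

which are admissible by convexity. Letting $j\to\infty$, we see that $W-\tilde W$ and $W^*-\tilde W$ attain their infima. Both are $L^{\tilde W}$-superharmonic by (2.4), so both are constant by the strong maximum principle. This proves (i) and (ii). □

## 3. Transience and ergodicity.

To a solution $W$ we associate the diffusion $X$ generated by $L^W$. Let $\tau_n$ be its exit time from $B_n$, and $\tau_\infty=\lim\tau_n$ its explosion time.

We use the following standard facts [12, 14]. The diffusion is recurrent if it hits some closed ball almost surely from every point, and then it does not explode and hits every ball. Otherwise it is transient. It is ergodic, that is, recurrent with an invariant probability measure, exactly when the hitting times have finite mean. If it is recurrent and $\phi\ge0$ is $L^W$-superharmonic outside a ball, then optional stopping shows that $\phi$ attains its infimum.

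The two halves of (1.4) generalize as follows. Each inequality is required for all $p,q$ and all $x$ outside some ball, with constants $c,C>0$.

**(L)** $\ \mathcal E(x,q,p)\ge c|p|_a^2-C$.

**(U)** $\ \mathcal E(x,q,p)\le C|p|_a^2+C$.

**Remark 3.1.** For (1.1) we have $\mathcal E=\frac12\hat ap\cdot p$, so (L) and (U) are exactly the lower and upper bounds in (1.4) near infinity. For $a=I$ and $H=|p|^m+b\cdot p+V$, condition (L) holds if $m\ge2$, since $\mathcal E\ge c|p|^m$. Condition (U) holds if $1<m\le2$, since $\mathcal E\le C|p|^m$.

**Theorem 3.2.** *Assume (B1), (B2) and (L). For every solution $(W,\Lambda)$ with $\Lambda>\Lambda^*$, the diffusion is transient.*

**Proof.** Let $F[W^*]=\Lambda^*$ and $u=W^*-W$. Choose $\delta\in(0,1]$ with $\delta C\le\Lambda-\Lambda^*$. Outside a ball, $\mathcal E\ge\delta\mathcal E\ge\delta c|p|_a^2-\delta C$. Hence (2.4) gives

$$
L^We^{2\delta cu}=2\delta c\,e^{2\delta cu}\big(L^Wu+\delta c|\nabla u|_a^2\big)\le0
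$$

there. If the diffusion were recurrent, $u$ would have a minimum point. At that point $F[W^*]\ge F[W]$, a contradiction. □

**Theorem 3.3.** *Assume (B1), (B2) and (G). The diffusion associated with $W^*$ either is ergodic or explodes with positive probability. If (U) holds, it is ergodic.*

**Proof.** Write $L=L^{W^*}$. By Theorem 2.4, $\psi=W_0-W^*$ is bounded below, and we may suppose $\psi\ge0$. By (2.4), $L\psi\le-\gamma<0$ outside some $B_R$. If $\tau$ is the hitting time of $\bar B_R$, Itô's formula gives $E_x[\tau\wedge\tau_\infty]\le\psi(x)/\gamma$. This proves the first assertion.

Now let (U) hold outside $B_R$. It suffices to show that $h(x)=P_x(\tau<\tau_\infty)$ equals one. This function is positive and satisfies $Lh=0$ for $|x|>R$. Let $\delta=1/(2C)$, and let $w_1\in C^2(\mathbb R^N)$ equal $W^*+\delta\log h$ for $|x|\ge R+1$. In that region,

$$
F[w_1]\le\Lambda^*+(C\delta^2-\delta/2)|\nabla\log h|_a^2+C=\Lambda^*+C.
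$$

By convexity, $(1-\epsilon)W_0+\epsilon w_1$ satisfies the inequality in (G) for small $\epsilon>0$. Theorem 2.4(ii) then gives

$$
(1-\epsilon)\psi+\epsilon\delta\log h\ge-C'\qquad\text{for }|x|\ge R+1. \tag{3.1}
$$

The nonnegative supermartingale $\psi(X_{\tau\wedge\tau_n})$ has a finite limit almost surely. By Lévy's zero–one law, $h(X_{\tau\wedge\tau_n})\to0$ almost surely on the event that $\bar B_R$ is never hit. By (3.1), this event has probability zero. □

## 4. Necessity of the two bounds.

Throughout this section $N\ge2$. Given $a$, $H$ and a vector field $b$, put

$$
F_b[w]=\tfrac12a^{ij}D_{ij}w+H(x,\nabla w)-H(x,0)+b\cdot\nabla w=Lw+\mathcal E(x,0,\nabla w),
$$

where $L=L^0+b\cdot\nabla$. Thus $F_b$ differs from $F$ only in its drift and potential. We have $F_b[0]=0$, and $L$ generates the diffusion of this solution. We call $H$ *quadratic* if it comes from (1.1).

**Theorem 4.1.** (i) *Suppose that $H$ is quadratic and (L) fails, or that (B1) and (B2) hold with $m<2$. Then there is $b$ such that $F_b$ satisfies (1.3), the diffusion of $L$ is ergodic, and $F_b[u]=-1$ for some smooth $u$.*

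(ii) *Assume (B1) and (B2). Suppose that $H$ is quadratic and (U) fails, or that $m>2$. Then there is $b$ such that $F_b$ satisfies (1.3), its critical value $\Lambda^*$ is $0$, and the diffusion of $L$ explodes with positive probability.*

The field $b$ will be smooth in (ii). In (i) it has locally Hölder first derivatives, and it is smooth for quadratic $H$ and for $H=|p|^m$. We first record the consequences.

**Theorem 4.2.** *Let $N\ge2$, and let $a>0$ and $\hat a\ge0$ be smooth. Then (P1)–(P4) hold for all smooth $b,V$ satisfying (1.3) if and only if (1.4) holds outside a compact set.*

*If $\hat a$ is positive-definite outside a compact set, then more precisely:*

- *(P1) and (P2) hold for all such $b,V$;*
- *(P3) holds for all such $b,V$ if and only if $\hat a\ge ca$ near infinity for some $c>0$;*
- *(P4) holds for all such $b,V$ if and only if $\hat a\le\bar ca$ near infinity for some $\bar c$.*

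**Proof.** Sufficiency follows from Sections 2 and 3. If the lower bound fails, Theorem 4.1(i) gives an ergodic solution with $\Lambda=0$ although $-1\in\mathcal A$. So (P1) and (P3) cannot both hold. If $\hat a$ is positive-definite near infinity, in particular if the lower bound holds, then (B2) holds. In that case Theorem 4.1(ii) shows that (P4) requires the upper bound. □

In the same way, Remark 3.1 gives the following.

**Corollary 4.3.** *Consider $\frac12\Delta W+|\nabla W|^m+b\cdot\nabla W+V=\Lambda$ with $m>1$ and $N\ge2$, over all smooth $b,V$ satisfying (1.3). Properties (P1) and (P2) always hold. Property (P3) always holds if and only if $m\ge2$, and (P4) always holds if and only if $m\le2$.*

To prove Theorem 4.1, we build functions in a model copy of $\mathbb R^N$. A large drift enforces the required inequalities except on a sequence of compact sets $G_n$. A diffeomorphism then places each $G_n$ in a very small region where (L) or (U) fails badly.

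### 4.1. A change of variables.

Let $\{D_n\}_{n\ge1}$ be a locally finite family of disjoint open subsets of $\mathbb R^N$, each diffeomorphic to $\mathbb R^N$. Suppose that $D_n$ carries smooth coordinates $\pi_n=(s,y)\in\mathbb R\times\mathbb R^{N-1}$, and contains a compact set $G_n$ and a point $o_n$, where $0<|o_1|<|o_2|<\cdots\to\infty$.

**Lemma 4.4.** *Let $0<|x_1|<|x_2|<\cdots\to\infty$ and $a(x_n)\xi_n\cdot\xi_n=1$. There are numbers $\bar r_n>0$ and matrices $S_n$, with $S_nS_n^T=a(x_n)$ and $S_n^T\xi_n=e_1$, such that the following holds. For any choice of $r_n\in(0,\bar r_n]$, some diffeomorphism $\Theta$ of $\mathbb R^N$ satisfies $\Theta=x_n+r_nS_n\pi_n$ near $G_n$ for every $n$.*

**Proof.** Since $N\ge2$, the group $SO(N)$ is connected and acts transitively on the sphere. So there is a diffeomorphism $\Theta_0(z)=\varrho(|z|)Q(|z|)z/|z|$ with $\Theta_0(o_n)=x_n$. Here $\varrho$ is a diffeomorphism of $[0,\infty)$, linear near $0$, and $Q$ is a smooth path in $SO(N)$, constant near $0$.

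Take $S_n=a(x_n)^{1/2}O_n$, where $O_n$ is orthogonal with first column $a(x_n)^{1/2}\xi_n$. Choose the sign of its last column so that $S_n\pi_n$ preserves orientation. Take a smooth closed disc in $D_n$ whose interior contains $G_n$. For small $r_n$, the map $x_n+r_nS_n\pi_n$ embeds this disc in $\Theta_0(D_n)$.

By the disc theorem [6, Chapter 8, Theorem 3.1], two equally oriented embeddings of a closed $N$-disc in a connected open subset of $\mathbb R^N$ differ by a compactly supported diffeomorphism of that set. Compose $\Theta_0$ with these diffeomorphisms of the sets $\Theta_0(D_n)$. □

We transport functions and vector fields by $\Theta$ without changing their names. The symbols $x$, $\nabla$ and $|\cdot|_a$ refer to the original variables. The symbols $\partial_s$, $\nabla_y$ and $\Delta=\partial_s^2+\Delta_y$ refer to the model coordinates. On $G_n$ we have

$$
r_n^2L^0=\tfrac12\Delta+o(1),\qquad \nabla s=\xi_n/r_n,\qquad a(x_n)\xi_n\cdot\nabla=r_n^{-1}\partial_s. \tag{4.1}
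$$

Here $o(1)$ is a second-order operator in $(s,y)$ whose coefficients tend to zero uniformly on $G_n$ as $r_n\to0$, with $n$, $x_n$ and $\xi_n$ fixed. All symbols $o(1)$ below refer to this limit.

### 4.2. An ergodic solution above the critical value.

**Proof of Theorem 4.1(i).** The hypothesis has the following consequence. For each $\epsilon>0$ there are arbitrarily distant points $x_0$, vectors $\xi$ with $a(x_0)\xi\cdot\xi=1$, and constants $C$ such that

$$
\mathcal E(x,0,t\xi)\le\epsilon t^2+C\qquad\text{for all }t\in\mathbb R\text{ and all }x\text{ near }x_0. \tag{4.2}
$$

For quadratic $H$, choose $\hat a(x_0)\xi\cdot\xi<\epsilon$. For $m<2$, use (2.2).

*Step 1: the model functions.* Use coordinates $(s,y)\in\mathbb R\times\mathbb R^{N-1}$ on the model space. Fix a unit vector $e\in\mathbb R^{N-1}$ and put

$$
y_j=(-1)^je,\qquad \ell_j=s-6j-|y-y_j|^2,\qquad j\ge0,
$$

$$
G_n=[6n,6n+11]\times\{|y-y_n|\le\tfrac12\},\qquad n\ge1.
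$$

Lemma 4.4 applies with $D_n=(6n-\frac13,6n+\frac{34}3)\times\{|y-y_n|<1\}$ and $o_n=(6n,y_n)$.

Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\vartheta'>0$ on $(0,1)$. Set $A=12e^{44N}$. For $j\ge1$ and parameters $\sigma_j\in(0,1]$, define $\chi_j$ by

$$
\chi_j(0)=0,\qquad \chi_j'(t)=A^je^{2Nt}\vartheta(t/\sigma_j).
$$

Let $\chi_0$ be smooth, with $\chi_0'>0$ everywhere and $\chi_0'(t)=e^{2Nt}$ for $t\ge0$. The $\sigma_j$, and $\chi_0$ on the negative half-line, will be chosen last. Put

$$
u=-\sum_{j\ge0}\chi_j(\ell_j),\qquad w_j=\chi_j'(\ell_j),\qquad \nu=\sum_jw_j>0.
$$

The sums are locally finite, and

$$
\partial_su=-\nu,\qquad \nabla_yu=2\sum_jw_j(y-y_j),\qquad
L^0u=-\sum_j\Big(w_jL^0\ell_j+\tfrac12\chi_j''(\ell_j)|\nabla\ell_j|_a^2\Big). \tag{4.3}
$$

Take a smooth $\zeta$ which vanishes on $[0,2]$, has positive derivative on $(2,\infty)$ and tends to infinity. Let $\Omega=\{s^2+\zeta(|y|)\ge400\}$; its complement is bounded. Let $\Phi$ be smooth and equal to $(s^2+\zeta(|y|))^{1/2}$ near $\Omega$. Then $\Phi\to\infty$ at infinity, and $\nabla\Phi\ne0$ on $\Omega$.

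*Step 2: reduction to points with parallel gradients.* Put $f_1=F_0[u]+1$ and $f_2=F_0[\Phi]+1+|x|$. It suffices to find $b$ with

$$
b\cdot\nabla u=-f_1\ \text{ on }\mathbb R^N,\qquad b\cdot\nabla\Phi<-f_2\ \text{ on }\Omega. \tag{4.4}
$$

Indeed, then $F_b[u]=-1$, and $L\Phi\le F_b[\Phi]\le-1-|x|$ on $\Omega$. This gives both (1.3) and ergodicity.

Suppose that a vector $b_*$ satisfies (4.4) at one point. Since $\nabla u\ne0$, the field

$$
b_*-(f_1+b_*\cdot\nabla u)\nabla u/|\nabla u|^2
$$

satisfies (4.4) nearby. Such fields can be joined by a partition of unity, so it is enough to solve (4.4) pointwise. This is possible outside $\Omega$, and wherever the two gradients are independent. At a point of $\Omega$ where $\nabla u=-t\nabla\Phi$, $t\ne0$, the condition is

$$
f_1/t+f_2<0. \tag{4.5}
$$

*Step 3: location of the points with $t>0$.* At such a point $s>0$, because $\partial_su<0$. If $|y|>1$, then $y\cdot\nabla_yu>0$ and $y\cdot\nabla_y\Phi\ge0$, which is impossible. So $|y|\le1$, $s\ge20$, and $\Phi=s$ nearby. Consequently

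$$
t=\nu,\qquad y=\nu^{-1}\sum_jw_jy_j .
$$

In particular, $|y-y_j|\le\frac12$ whenever $w_j\ge3\sum_{i\ne j}w_i$.

Let $n$ be the largest index with $\ell_n>0$. Then $n\ge2$ and $6n<s\le6n+10$. For $j>n$ we have $w_j=0$. For $j<n$ we have $2\le\ell_j\le6(n-j)+10$. Summing geometric series gives

$$
w_{n-1}\ge A^{n-1},\qquad \sum_{j<n}w_j\le A^n/6,\qquad \sum_{j<n-1}w_j\le A^{n-1}/6.
$$

There are three cases.

(a) If $w_n\ge A^n/2$, the point lies in $G_n$.

(b) If $w_n\le A^{n-1}/6$, then $\ell_n<\sigma_n\le1$, so $s<6n+5$. The point lies in $G_{n-1}$.

(c) Otherwise $\ell_n<\sigma_n$ and $e^{-2N}/(6A)\le\vartheta(\ell_n/\sigma_n)\le\frac12$. Hence $\chi_n''(\ell_n)\ge c_0/\sigma_n$, with $c_0>0$ depending only on $N$ and $\vartheta$.

In all three cases, $\chi_j''(\ell_j)\ge2Nw_j$ for every $j$.

*Step 4: choice of the parameters.* At the points of Step 3 which lie in $G_n$, we have $1\le\nu\le\nu_n$, where $\nu_n$ depends only on $n$ and $N$. Choose $x_n,\xi_n$ from (4.2) with $\epsilon_n=1/(2\nu_n+2)$ and with $|x_n|$ strictly increasing to infinity.

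On $G_n$, for the finitely many relevant $j$,

$$
r_n^2L^0\ell_j=-(N-1)+o(1),\qquad r_n^2|\nabla\ell_j|_a^2\ge1+o(1).
$$

So (4.3) gives $r_n^2L^0u\le-\nu+o(1)$ at the points considered. There we also have $r_n^2L^0\Phi=o(1)$, $\nabla\Phi=\xi_n/r_n$ and $\nabla u=-\nu\xi_n/r_n$. By (4.2),

$$
r_n^2(f_1+\nu f_2)\le-\nu+\epsilon_n(\nu^2+\nu)+o(1)\le-\tfrac12+o(1).
$$

This estimate is uniform in the $\sigma_j$ and in $\chi_0$. Fix each $r_n$ so small that the right-hand side is negative, and then fix $\Theta$. This proves (4.5) in cases (a) and (b).

In case (c), the point lies in the compact set $[6n,6n+10]\times\{|y|\le1\}$. There $\frac12\chi_n''(\ell_n)|\nabla\ell_n|_a^2\ge c_n/\sigma_n$ with $c_n>0$. All other terms of $f_1+\nu f_2$ are bounded above, independently of the $\sigma_j$ and of $\chi_0$. So (4.5) holds once $\sigma_n$ is small.

Finally, let $t<0$. Then $s<0$, so $u=-\chi_0(\ell_0)$ nearby, and $\ell_0<-1$ by the definition of $\Omega$. Since $|t|=w_0|\nabla\ell_0|/|\nabla\Phi|$ and $f_1>L^0u$, condition (4.5) follows from

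$$
-\frac{\chi_0''(\ell_0)}{2\chi_0'(\ell_0)}\,|\nabla\ell_0|_a^2\ \ge\ L^0\ell_0+f_2\frac{|\nabla\ell_0|}{|\nabla\Phi|}.
$$

The function $\ell_0$ is proper on $\Omega\cap\{s\le0\}$ and has no critical point, and the right-hand side does not depend on $\chi_0$. So we can achieve this inequality by making $(\log\chi_0')'$ a sufficiently negative smooth function on $(-\infty,-1]$. This choice does not affect the points of Step 3, where $\ell_0\ge2$. □

### 4.3. Explosion at the critical value.

**Proof of Theorem 4.1(ii).** For each $M>0$ there are arbitrarily distant points $x_0$, vectors $\xi$ with $a(x_0)\xi\cdot\xi=1$, and constants $C$ such that

$$
\mathcal E(x,0,p)\ge M\big(a(x_0)\xi\cdot p\big)^2-C\qquad\text{for all }p\text{ and all }x\text{ near }x_0. \tag{4.6}
$$

For $m>2$ this follows from (2.3). For quadratic $H$, choose $\hat a(x_0)\xi=\theta a(x_0)\xi$ with $\theta\ge4M$, and use $\hat a(x)\ge\frac12\hat a(x_0)$ near $x_0$.

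*Step 1: the model functions.* Write points of the model space as $\rho\omega$, with $\rho\ge0$ and $\omega=(\omega_1,y)\in S^{N-1}$. We use $y$ as a coordinate on $\{\omega_1>0\}$. Let $\Gamma=\{\omega_1>0,\ |y|\le\frac12\}$.

Take a smooth $P(\omega)$ which equals $\frac19-|y|^2$ on $\Gamma$ and is negative elsewhere. Take a smooth $k(\omega)\ge0$, supported in $\Gamma\cap\{\frac14<|y|<\frac12\}$ and positive where $P=0$. For $\rho\ge1$, put

$$
Y=P\,\partial_\rho+k\,y\cdot\nabla_y,\qquad g=Pe^{-\rho},
$$

and extend both smoothly to $\rho<1$. For any $f(\rho)>0$ with $f'<0$,

$$
Y(Pf)=P^2f'-2k|y|^2f<0,\qquad\rho\ge1. \tag{4.7}
$$

On $T=\{\rho\ge1,\ \omega_1>0,\ |y|\le\frac14\}$, the function $h=|y|^2+e^{-\rho}$ satisfies $Yh=-Pe^{-\rho}<0$.

We apply Lemma 4.4 with $s=\rho-5n$, $o_n=5ne_1$ and

$$
D_n=\{|s|<\tfrac52,\ \omega_1>0\},\qquad G_n=\{|s|\le2,\ \omega\in\Gamma\}.
$$

The $r_n$ will be chosen decreasing. Let $\psi=\tilde f(\rho)g$, where $\tilde f$ is smooth, positive, nonincreasing, constant near $0$, and equal to $r_n$ on $[5n-2,5n+2]$. By (4.7), $Yg<0$ and $Y\psi<0$ for $\rho\ge1$.

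Choose a smooth nondecreasing $\kappa$ on $(-\infty,1)$ such that

$$
\kappa=0\text{ for }s\le0,\qquad \kappa''\le\tfrac12\text{ on }[0,\tfrac12],\qquad \kappa'>\tfrac19\text{ on }[\tfrac12,1),\qquad \kappa=\frac1{1-s}\text{ near }1.
$$

Put $\delta_n=e^{-5n}/n$ and $Z_n=e^{5n}g+\kappa(\rho-5n)$ on $\{\rho<5n+1\}$.

We shall find a smooth function $\lambda>0$ such that $b=\lambda Y$ satisfies

$$
Lg\le0\ \text{ and }\ F_b[\psi]\le-|x|\ \text{ on }\{\rho\ge1\},\qquad Lh\le0\ \text{ on }T, \tag{4.8}
$$

$$
F_b[-\delta_nZ_n]\ge0\ \text{ on }\Sigma_n=\{5n\le\rho<5n+1\},\quad\text{for all large }n. \tag{4.9}
$$

*Step 2: the sets $G_n$.* Choose $\beta_n>0$ so that $\mathcal L_n=\frac12\Delta+\beta_nY$ satisfies $\mathcal L_ng\le-1$ on $G_n$ and $\mathcal L_nh\le-1$ on $G_n\cap T$.

On $G_n\cap\Sigma_n$ we have $Z_n=Pe^{-s}+\kappa(s)$. At a zero of $\partial_sZ_n$ in this set, $\kappa'\le\frac19$, so $s<\frac12$. At such a point $YZ_n=-2k|y|^2e^{-s}\le0$, and

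$$
\Delta Z_n=\big(P-2(N-1)\big)e^{-s}+\kappa''\le-\tfrac{17}9e^{-1/2}+\tfrac12<-\tfrac12 .
$$

Thus $\mathcal L_nZ_n<-\frac14$ at these zeros. As $s\to1$, the first and second derivatives of $Z_n$ are $O((1-s)^{-3})$, whereas $(\partial_sZ_n)^2\sim(1-s)^{-4}$. By compactness there is therefore $M_n$ such that

$$
M_n\delta_n(\partial_sZ_n)^2-\mathcal L_nZ_n\ge\tfrac14\big(1+(\partial_sZ_n)^2\big)\qquad\text{on }G_n\cap\Sigma_n. \tag{4.10}
$$

The numbers $\beta_n$ and $M_n$ depend only on the model. Now choose $x_n,\xi_n$ from (4.6) with $M=M_n$ and with $|x_n|$ strictly increasing to infinity.

Let $K_n=\{0\le s\le1,\ P\ge0\}$, a compact subset of the interior of $G_n$. Suppose that

$$
\lambda\ge\beta_nr_n^{-2}\ \text{ on }G_n,\qquad\text{with equality on }K_n. \tag{4.11}
$$

For small $r_n$, (4.1) gives $Lg\le-1/(2r_n^2)$ on $G_n$ and $Lh\le0$ on $G_n\cap T$. On $G_n$ we have $\psi=r_ng$, whose gradient stays bounded as $r_n\to0$. Hence $F_b[\psi]\le-1/(2r_n)+O(1)$, and (4.8) holds on $G_n$ for small $r_n$.

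Where $P\le0$ we have $YZ_n=e^{5n}Yg+P\kappa'<0$. So (4.11) gives $\lambda r_n^2YZ_n\le\beta_nYZ_n$ throughout $G_n\cap\Sigma_n$. By (4.1), (4.6) and (4.10),

$$
r_n^2F_b[-\delta_nZ_n]\ge\big(\tfrac14\delta_n-o(1)\big)\big(1+(\partial_sZ_n)^2\big)\qquad\text{on }G_n\cap\Sigma_n.
$$

Fix small decreasing $r_n$, and then fix $\Theta$ and $\psi$. Now (4.8) and (4.9) hold on $G_n$ for every $\lambda$ satisfying (4.11).

*Step 3: the rest of the space.* Since $Yg$, $Y\psi$ and $Yh$ are negative, (4.8) holds outside the $G_n$ whenever $\lambda$ exceeds a certain locally bounded function.

For large $n$, the shell $\Sigma_n$ lies in $\{|x|\ge R_0\}$. There (2.3) gives, as $s\to1$,

$$
F_0[-\delta_nZ_n]\ge c_n(1-s)^{-2m}-C_n(1-s)^{-3}.
$$

Since $m\ge2$, the function $F_0[-\delta_nZ_n]$ is bounded below on $\Sigma_n$. On $\Sigma_n\setminus G_n$ we have $P<0$, so $YZ_n\le e^{5n}Yg$ is at most a negative constant. Hence (4.9) holds on $\Sigma_n\setminus G_n$ once $\lambda$ exceeds a constant depending on $n$.

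Take a smooth positive function above all these lower bounds, including that in (4.11). Interpolate it with $\beta_nr_n^{-2}$ by a cut-off which equals one on $K_n$ and is supported inside $G_n$. The resulting $\lambda$ satisfies (4.8) and (4.9).

*Step 4: conclusion.* By (4.8), condition (1.3) holds with $W_0=\psi$.

On $\{\rho\le5n\}$ we have $-\delta_nZ_n=-g/n$, so $F_b[-\delta_nZ_n]\ge-Lg/n\ge-C/n$, where $C=\max_{\rho\le1}|Lg|$. By (4.9), the bound $-C/n$ holds on all of $\{\rho<5n+1\}$.

For any $w\in C^2(\mathbb R^N)$, the function $w+\delta_nZ_n$ tends to $\infty$ at the boundary of this set. At its minimum point, $F_b[w]\ge F_b[-\delta_nZ_n]\ge-C/n$. Thus $\Lambda^*\ge0$. Since $F_b[0]=0$, we get $\Lambda^*=0$ and $W^*=0$.

Finally, $h\ge0$ and $Lh\le0$ on $T$, while $h\ge\frac1{16}$ on $\partial T$. Starting from $\rho=3$, $\omega=e_1$, the diffusion reaches $\partial T$ with probability at most $16e^{-3}<1$. It is therefore transient, and by Theorem 3.3 it explodes with positive probability. □

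**Remark 4.5.** The drifts constructed above may grow very fast. Theorem 4.2 concerns the class of drifts admitted in [11], and growth restrictions on $b$ may allow weaker hypotheses. We make no claim that (L) and (U) are necessary for nonquadratic $H$ with $m=2$.

## 5. The one-dimensional case.

Let $N=1$, and consider (1.1) with $a,\hat a>0$. Put

$$
\theta=\hat a/a,\qquad d(x)=\Big|\int_0^x\frac{\sqrt{\hat a}}{a}\Big|.
$$

By Section 2, (1.3) implies (P1) and (P2).

**Theorem 5.1.** (i) *Property (P3) holds for all smooth $b,V$ satisfying (1.3) if and only if $\theta\ge e^{-C(1+d)}$ on $\mathbb R$ for some $C>0$.*

(ii) *Property (P4) holds for all such $b,V$ if and only if, on each of the two half-lines, either $\theta$ is bounded or $\int e^{Cd}a^{-1/2}dx=\infty$ for some $C>0$.*

**Proof.** Use $\int_0^xa^{-1/2}$ as the new variable. It ranges over an interval $(l,r)$, on which $a=1$, $\hat a=\theta$ and $d=|\int_0^x\sqrt\theta|$. By (2.4), we may suppose that the solution under study is $W=0$, with $V=\Lambda=0$. Then

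$$
2\rho F[w]=z'+\theta z^2/\rho,\qquad z=\rho w',
$$

where $\rho=\exp(2\int b)$ is an arbitrary positive smooth function. Condition (1.3) says that near each end there is $z$ with

$$
z'+\theta z^2/\rho\le-U\rho,\qquad U\to\infty. \tag{5.1}
$$

At each end consider $S=\int1/\rho$ and $J=\int\theta/\rho$. The diffusion is recurrent exactly when $S=\infty$ at both ends.

We claim that $\Lambda^*=0$ exactly when $J=\infty$ at both ends. If $J<\infty$ at $r$, then $z=-(\int_x^r\theta/\rho)^{-1}$ gives a nonconstant solution for $\Lambda=0$, so $\Lambda^*<0$ by Theorem 2.4. Conversely, suppose that $F[w]\le0$ and $z<0$ at some point. To the right of that point, $z<0$ and $(1/z)'\ge\theta/\rho$, which forces $J<\infty$ at $r$. The end $l$ and the case $z>0$ are symmetric. This proves the claim.

At either end, a strong inward drift gives (5.1) with $S=J=\infty$. So (P3) can fail exactly when (5.1) is compatible with $J<\infty=S$ at some end. Likewise, (P4) can fail exactly when (5.1) is compatible with $S<\infty=J$ at some end. We consider the end $r$. By (5.1), near $r$ the function $z$ is decreasing, has a constant sign, and satisfies

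$$
|z'|\ge U\rho+\theta z^2/\rho\ge2\sqrt{U\theta}\,|z|. \tag{5.2}
$$

Below, $D=2\int_0^x\sqrt{U\theta}$.

*Sufficiency in (i).* Assume (5.1) and $J<\infty$. If $z<0$, then (5.2) gives $|z|\ge c_Ke^{Kd}$ for every $K$. Hence $1/\theta\le C|z|^{1/2}$, and $1/\rho\le|z'|/(\theta z^2)\le C|z'||z|^{-3/2}$ is integrable. If $z>0$, then $\int\rho<\infty$. By the Cauchy–Schwarz inequality $d$ is bounded, so $\theta$ has a positive lower bound. In both cases $S<\infty$.

*Necessity in (i).* Suppose that $x_n\uparrow r$ and $\theta(x_n)\le e^{-n(1+d(x_n))}$. Take a smooth positive $U\to\infty$ with $U\le n^2/4$ on $[0,x_n]$. Then $(\theta e^D)(x_n)\le e^{-n}$. Placing bumps of unit mass near the $x_n$, we get a smooth $g\ge0$ with $\int g=\infty$ and $\int\theta e^Dg<\infty$. Put

$$
v=\frac{e^D}{1+\int_x^r\theta e^Dg},\qquad \frac1\rho=\frac{\sqrt{U/\theta}}{v}+g.
$$

Then $v'=2\sqrt{U\theta}\,v+\theta gv^2\ge U\rho+\theta v^2/\rho$, so $z=-v$ satisfies (5.1). Moreover $S=\infty$ and $J\le\int v'/v^2<\infty$.

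*Sufficiency in (ii).* Assume (5.1) and $S<\infty=J$. Then $\theta$ is unbounded, and $z>0$ near $r$ by the argument in the claim. By (5.2), $z\le C_Ke^{-4Kd}$ and $\rho\le|z'|$ near $r$. Hence, for every $K>0$,

$$
\int e^{Kd}\le C\int z^{-1/4}\le C\Big(\int\frac1\rho\Big)^{1/2}\Big(\int|z'|z^{-1/2}\Big)^{1/2}<\infty.
$$

So the condition in (ii) fails.

*Necessity in (ii).* Suppose that $\theta$ is unbounded near $r$ and $\int_0^re^{Kd}<\infty$ for all $K$. Then $r<\infty$. Choose $t_n\uparrow r$ with $\int_{t_n}^rne^{2\sqrt n\,d}\le2^{-n}$, and a smooth positive $U\to\infty$ with $U\le n$ on $[0,t_{n+1}]$. Then $\int_0^rUe^D<\infty$.

The function $v_0=e^D/\int_x^rUe^D$ tends to infinity. Take points $x_n\uparrow r$ at which $\theta,v_0\ge2^n$, and place bumps of mass $1/(\theta v_0)(x_n)$ near them. This gives a smooth $g\ge0$ with $\int(\theta+v_0)g<\infty$ and $\int\theta v_0g=\infty$. Put

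$$
v=v_0\exp\int_0^x\theta g,\qquad \phi=\frac1{\sqrt{\theta/U}+v_0}+g,\qquad \frac1\rho=v\phi.
$$

Then

$$
v'/v=2\sqrt{U\theta}+Uv_0+\theta g\ge\theta\phi+U/\phi,
$$

which is (5.1) for $z=1/v$. Since $v_0\le v\le Cv_0$, we have $S\le C\int(1+v_0g)<\infty$ and $J\ge\int\theta v_0g=\infty$. □

**Example 5.2.** Let $a=I$ and $\hat a=(1+|x|^2)^{-\gamma}I$. If $N=1$, the full classification holds for all $b,V$ satisfying (1.3) exactly when $\gamma\le1$. If $N\ge2$, it holds exactly when $\gamma=0$: property (P3) can fail for every $\gamma>0$, and (P4) can fail for every $\gamma<0$.

## 6. Removal of the Lyapunov condition.

Consider (1.1) in any dimension. Assume that (1.4) holds outside a compact set and that $\Lambda^*<\infty$. Then (P1) and (P3) hold by Theorems 2.3 and 3.2. Fix $h\in C_0^\infty(\mathbb R^N)$ with $h\ge0$ and $h\not\equiv0$, and put

$$
\gamma(t)=\Lambda^*(V+th)-\Lambda^*(V)\ge0,\qquad t\ge0.
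$$

For $\hat a=a$, part (i) below belongs to linear criticality theory [2, 14]; see [8] for a nonlinear theory with decaying potentials.

**Theorem 6.1.** *Let $W^*$ be any solution for $\Lambda^*$, and let $X$ be its diffusion.*

(i) *$X$ is recurrent if and only if $\gamma(t)>0$ for all $t>0$. In that case (P2) holds.*

(ii) *If $X$ is ergodic with invariant probability measure $\mu$, then $\gamma'(0+)=\int h\,d\mu$. Otherwise $\gamma'(0+)=0$.*

*Consequently, (P1)–(P4) hold if and only if $\gamma'(0+)>0$.*

**Proof.** Write $L=L^{W^*}$. After enlarging $\bar c$, we have $\hat a\le\bar ca$ everywhere. For $\phi\ge0$ in $C^2$, the test function $W^*+\bar c^{-1}\log(1+\bar ct\phi)$ gives

$$
\gamma(t)\le t\,\sup_x\Big\{\frac{L\phi}{1+\bar ct\phi}+h\Big\}. \tag{6.1}
$$

Let $\phi_\alpha(x)=E_x\int_0^{\tau_\infty}e^{-\alpha s}h(X_s)\,ds$, where $\alpha>0$, or $\alpha=0$ if $X$ is transient. Then $L\phi_\alpha=\alpha\phi_\alpha-h$. By the strong Markov property, $\phi_\alpha$ attains its supremum on the support of $h$.

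If $X$ is transient, (6.1) with $\phi=2\phi_0$ gives $\gamma(t)=0$ for small $t$.

Suppose now that $X$ is recurrent. Let $\bar h=\int h\,d\mu>0$ in the ergodic case, and $\bar h=0$ otherwise. By the ergodic theorem for recurrent diffusions [12, Chapter 4], $\alpha\phi_\alpha\to\bar h$ pointwise as $\alpha\to0$. By elliptic estimates the convergence is locally uniform, so $\sup\alpha\phi_\alpha\to\bar h$. In (6.1), take $\phi=\phi_\alpha$, let $t\to0$ and then $\alpha\to0$. This gives $\limsup_{t\downarrow0}\gamma(t)/t\le\bar h$.

Next, let $W^*+u$ be a solution for the potential $V+th$ at its critical value. Then

$$
Lu+\tfrac12\hat a\nabla u\cdot\nabla u+th=\gamma(t). \tag{6.2}
$$

If $\gamma(t)=0$, then $e^{cu}$ is $L$-superharmonic outside a ball, so $u$ attains its infimum. Since $Lu\le0$, the function $u$ is constant, and hence $t=0$. This proves (i), including uniqueness.

Finally, suppose that $X$ is ergodic. By (6.2) and the lower bound in (1.4) outside a compact set, there is $C$ such that

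$$
Lu+\tfrac\delta2|\nabla u|_a^2+th\le\gamma(t)+C\delta,\qquad0<\delta\le c.
$$

Therefore

$$
\exp\Big\{\delta u(X_T)+\delta\int_0^T\big(th(X_s)-\gamma(t)-C\delta\big)\,ds\Big\}
$$

is a positive supermartingale, and so its paths are almost surely bounded. Let $T\to\infty$ along times at which $X_T\in B_1$. The ergodic theorem gives $t\bar h\le\gamma(t)+C\delta$. Letting $\delta\to0$ completes the proof of (ii). □
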